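\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\DD}{\mathbb D}
\newcommand{\Hen}{\mathfrak H}\newcommand{\ii}{\mathbf i}
\newcommand{\Ac}{\mathcal A}\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}\newcommand{\Mc}{\mathcal M}
\newcommand{\Sc}{\mathcal S}\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\LG}{\mathrm{LG}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\sl Proof: }}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
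\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Sato's equations for the theta function\\ off shell and outside the Siegel plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kapranov has characterized the Riemann Thetanullwert of genus $n$, among superforms of weight $1/2$ on the Siegel plane, by a super-Laplace equation and $2n$ equations of infinite order given by the exponentials of the odd generators of $\osp(1|2n)$. He also proved that the associated Koszul complex resolves the constant sheaf there.

We show that the $2n$ exponential equations suffice by themselves. Apart from the constants in weight $0$, their only local solutions, in any complex weight and at any point of the Lagrangian Grassmannian, are the multiples of the Thetanullwert. We then determine the Koszul complex on the whole Lagrangian Grassmannian, as an object of the derived category, for every genus, lattice and characteristic. It is a sum of copies of one topologically defined complex, whose stalk at a symmetric matrix $T$ is the compactly supported cohomology of the cone $\{x\in\RR^n: x^t\Im(T)x\le 0\}$.
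\end{abstract}

\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\paragraph{The theta system.}
An idea of Sato \cite{sato}, developed in \cite{SKK,kawai,KKT,yoshida}, is to describe the function
\[
\theta(T)=\sum_{m\in\ZZ^n}e^{\pi\ii\, m^tTm},\qquad T\in\Hen_n=\{T=T^t,\ \Im T>0\},
\]
by local equations of infinite order in $T$. Kapranov \cite{kap} recognized Sato's operators as exponentials of the odd generators $X_1,\dots,X_n,Y_1,\dots,Y_n$ of $\osp(1|2n)$, acting on superforms $\Phi(T,\xi)$. The equations are
\begin{equation}\tag{$*$}\label{star}
e^{X_i}\Phi=\Phi,\qquad e^{Y_i}\Phi=\Phi,\qquad i=1,\dots,n.
\end{equation}
In weight $1/2$ the exponentials commute ``on shell'', that is, on the kernel $\Hc$ of the super-Laplacian $\DD$. So they define a Koszul complex $\Cc^\bullet$ built from copies of $\Hc$. The main result of \cite[Th.~4.4.5 and 4.5.2]{kap} is that, over $\Hen_n$, this complex is a resolution of the constant sheaf $\CC\cdot\theta$. In particular, the equations \eqref{star} together with $\DD\Phi=0$ characterize $\theta$.

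\paragraph{The main points of the paper.}
Let $\LG\supset\Hen_n$ be the complex Lagrangian Grassmannian. We prove the following for all $n\geq 1$.

\begin{itemize}
\item[(1)] The equation $\DD\Phi=0$, the weight and the domain are all forced by \eqref{star}. A nonzero germ of a solution of \eqref{star}, of any weight $r\in\CC$ and at any point of $\LG$, is either a constant with $r=0$, or a multiple of $\theta$ at a point of $\Hen_n$ with $r=1/2$ (Theorem \ref{thm:off}). None of the $2n$ equations can be omitted.

\item[(2)] On the space of all complex symmetric matrices, $\Cc^\bullet$ is quasi-isomorphic to the direct image with proper supports of the constant sheaf on
\[
Z=\{(T,x): x\in\RR^n,\ x^t\Im(T)x\le0\}
\]
(Theorem \ref{thm:cell}). So its stalk at $T$ has one-dimensional total cohomology, in degree equal to the number of non-positive eigenvalues of $\Im T$. This includes all degenerate $\Im T$.

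\item[(3)] This local model has a unique extension $\Mc$ to $\LG$, in the sense of Theorem \ref{thm:global}, and $\Mc$ is the sum of two indecomposable complexes. The Koszul complex of any commuting system of $2n$ exponentials of independent odd generators, with constant matrix multipliers, is isomorphic to $\Mc^{\oplus d}$. Here $d$ is the size of the matrices times the absolute value of a Pfaffian.
\end{itemize}

\paragraph{Relation to earlier work.}
The complex in genus $1$ was studied by Kawai \cite{kawai}. In genus $2$, Kashiwara, Kawai and Takei \cite{KKT} found its cohomology sheaves on the whole space of symmetric matrices; see \cite[Rem.~3.6.5]{kap} for the comparison of the two settings. Yoshida \cite{yoshida} supplied algebraic and geometric results toward arbitrary genus and left the full generalization open. Point (2) computes the cohomology sheaves in every genus and also describes how they are glued. The extension to characteristics, contained in (3), is proposed in the introduction of \cite{kap}. The sequel \cite{kap-ser} concerns BGG resolutions, which we do not use.

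For $n\ge2$ the auxiliary equations of finite order are part of the system in \cite{KKT,yoshida,kap}, and we know of no earlier statement that they are redundant. For $n=1$, point (1) is a relative of Hamburger's theorem, whose link with Poisson summation is explained in \cite{EK}. Restrictions on the weight of a modular relation between series supported on squares are classical under growth assumptions \cite{BC,vigneras}. Like those works, we compare singularities of Fourier transforms. In our situation the weight is replaced by a differential operator, the ghost Casimir of $\osp(1|2)$, and no growth is assumed.

Where $\Im T$ is non-degenerate, the degree and the multiplicity in (2) and (3) are those of Mumford's index theorem \cite[\S16]{mumford}. Sheaves defined by families of quadratic forms, and their relation to the Maslov index, are familiar from \cite[Ch.~7]{KS} and \cite{guillermou}. Our use of growth conditions on a sphere at infinity is modelled on the theory of irregular connections \cite{sabbah}.

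\paragraph{Possible further directions.}
Point (1) is proved for scalar weights only, and one may ask for the solutions of \eqref{star} in vector-valued superforms. In (2) and (3) we study the solution complex and its microsupport. We do not determine the characteristic variety of the underlying complex of $\mathcal D^\infty$-modules.

\paragraph{Organization of the paper.}
Chapter \ref{sec:setup} recalls the supersymmetry generators and proves the estimate used throughout. Chapter \ref{sec:off} proves (1). Chapters \ref{sec:cell} and \ref{sec:global} prove (2) and (3), and are independent of Chapter \ref{sec:off}.

\paragraph{Notations and conventions.}
We write $\ii=\sqrt{-1}$, fix $\kappa$ with $\kappa^2=-\pi\ii$, and put $[a,b]_\pm=ab\pm ba$. The space of complex symmetric $n\times n$ matrices is $\Sym_n$, and $e_1,\dots,e_n$ is the standard basis of $\ZZ^n$. For a locally closed set $A$, the sheaf $\CC_A$ is the constant sheaf on $A$ extended by zero. The letter $C$ denotes constants which may change from line to line. Some signs and scalar factors differ from those of \cite{kap}; they are fixed by the formulas of \S\ref{subsec:action}.

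\section{Superforms and exponentials of odd generators}\label{sec:setup}

\subsection{The action of $\osp(1|2n)$}\label{subsec:action}

The material of this section is taken from \cite[\S\S4.1, 4.3]{kap}.

\paragraph{The Lagrangian Grassmannian.}
Let $(E,\omega)$ be the complex symplectic space with symplectic basis $p_i,q_i$, $\omega(p_i,q_j)=\delta_{ij}$, and let $E_\RR$ be the real span of this basis. We embed $\Sym_n$ into $\LG=\LG(E)$ as the open cell, sending $T=\|t_{ij}\|$ to the span of the vectors $q_i-\sum_jt_{ij}p_j$. On this span the Hermitian form $h(v)=\frac1{2\ii}\omega(\bar v,v)$ has matrix $\Im T$. Put
\[
\LG_j=\{L\in \LG:\ h|_L\text{ has exactly $n-j$ positive eigenvalues}\},\qquad 0\le j\le n.
\]
These sets are locally closed and $\Sp(E_\RR)$-invariant, and $\LG_0=\Hen_n$.

Let $S_i\in\Sp(E_\RR)$ send $p_i\mapsto q_i$, $q_i\mapsto-p_i$ and fix the other basis vectors. The translates of the open cell by products of the $S_i$ cover $\LG$.

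\paragraph{Superforms.}
On the open cell, the sheaf $\Sc_r$ of superforms of weight $r\in\CC$ is $\mathcal O\otimes\Lambda[\xi_1,\dots,\xi_n]$. Let $\del_{ij}=\frac12(1+\delta_{ij})\,\del/\del t_{ij}$, so that $\del_{ij}(x^tTx)=x_ix_j$. Put
\begin{equation}\label{eq:XY}
\begin{gathered}
D_i=\frac\del{\del\xi_i}-\sum_j\xi_j\del_{ij},\qquad X_i=2\kappa D_i,\\
Y_i=2\kappa\Bigl(\sum_j\bigl(t_{ij}+\tfrac12\xi_i\xi_j\bigr)D_j-r\xi_i\Bigr).
\end{gathered}
\end{equation}
Note that $[D_i,D_j]_+=-2\del_{ij}$. For $v=\sum(a_ip_i+b_iq_i)$ let $X_v=\sum(a_iX_i+b_iY_i)$. These operators satisfy the relations of $\osp(1|2n)$:
\begin{equation}\label{eq:osp}
\bigl[[X_u,X_v]_+,X_w\bigr]_-=4\pi\ii\,\bigl(\omega(u,w)X_v+\omega(v,w)X_u\bigr).
\end{equation}
The sheaf $\Sc_r$ extends to an $\Sp(E)$-equivariant sheaf on $\LG$, twisted by the gerbe of $r$th powers of the determinant of the tautological bundle, and $gX_vg^{-1}=X_{gv}$. In \cite{kap} this is stated for $r\in\frac12\ZZ$. The identities involved are polynomial in $r$ once the factor of automorphy is cancelled, so they hold for all $r$, with any local branch of that factor. In particular, each $S_i$ preserves the system \eqref{star}.

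\paragraph{Harmonic superforms.}
Let $r=1/2$. The super-Laplacian $\DD$ has components $[D_i,D_j]_-$. Its kernel $\Hc\subset\Sc_{1/2}$ is defined on all of $\LG$ and is preserved by $\Sp(E)$ and by the $X_v$. We have
\begin{equation}\label{eq:heis}
[X_v,X_w]_-=2\pi\ii\,\omega(v,w)\quad\text{on }\Hc .
\end{equation}
The super-Gaussians $\theta_x=e^{\pi\ii\, x^tTx}(1+\kappa\,\xi\cdot x)$, $x\in\CC^n$, are sections of $\Hc$, and
\begin{equation}\label{eq:gauss}
X_i\theta_x=-2\pi\ii\, x_i\theta_x,\qquad Y_i\theta_x=-\del\theta_x/\del x_i .
\end{equation}
So $e^{Y_i}\theta_x=\theta_{x-e_i}$, and $\theta=\sum_{m\in\ZZ^n}\theta_m$ solves \eqref{star} on $\Hen_n$.

\subsection{Series in the odd generators}

For $\Phi=\sum_I\phi_I(T)\xi^I$ put $\|\Phi\|_U=\sum_I\sup_U|\phi_I|$. The next lemma is a quantitative form of the fact that odd generators have order $1/2$.

\begin{lem}\label{lem:est}
Let $U'\Subset U\subset \Sym_n$ be open. There is $C$ such that every word $w$ of length $l$ in the $X_i,Y_i$ satisfies $\|w\Phi\|_{U'}\le C^{l+1}\sqrt{l!}\,\|\Phi\|_U$.
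\end{lem}

\pf Choose $\eps\le1$ such that the $\eps$-neighborhood of $U'$ lies in $U$, and put $\delta=\eps/l$. Let $N_k(\Phi)=\sum_I\delta^{|I|/2}\sup|\phi_I|$, with the supremum over the $k\delta$-neighborhood of $U'$. In \eqref{eq:XY} each $\del_{ij}$ comes with a factor $\xi$. So Cauchy's inequality gives $N_{k-1}(P\Phi)\le C\delta^{-1/2}N_k(\Phi)$ for $P=X_i,Y_i$. Hence $\|w\Phi\|_{U'}\le C^l\delta^{-(l+n)/2}\|\Phi\|_U$, and $l^l\le e^ll!$. \qed

\medskip
Consequently the noncommutative series $\sum a_ww$ with $|a_w|\le C^{l+1}/l!$, where $l$ is the length of $w$, form an algebra which acts on $\Sc_r$ by sheaf endomorphisms. They are continuous for locally uniform convergence. The same holds with matrix coefficients $a_w$. This justifies the manipulations with exponentials below. For example, \eqref{eq:heis} gives
\begin{equation}\label{eq:weyl}
e^{X_v}e^{X_w}=e^{\pi\ii\,\omega(v,w)}e^{X_{v+w}}\quad\text{on }\Hc.
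\end{equation}

\section{The theta function off shell}\label{sec:off}

\subsection{Statement and reduction to $\osp(1|2)$}

\begin{thm}\label{thm:off}
Let $n\geq 1$ and $r\in\CC$. Let $\Phi$ be a nonzero germ of $\Sc_r$ at a point $L\in\LG$ satisfying \eqref{star}. Then one of the following holds:
\begin{itemize}
\item[(a)] $r=0$ and $\Phi$ is a constant;
\item[(b)] $r=1/2$, $L\in\Hen_n$, and $\Phi$ is a constant multiple of $\theta(T)$.
\end{itemize}
\end{thm}

Applying a product of the $S_i$, we may assume that $\Phi$ is defined on a connected open set $U\subset\Sym_n$. Indeed, these elements preserve $\Hen_n$ and the constants of weight $0$, and $\Hen_n$ lies in the open cell.

\paragraph{The ghost Casimir.}
Fix $i$ and write $X=X_i$, $Y=Y_i$, $\tau=t_{ii}$. From \eqref{eq:XY} we find
\[
X^2=4\pi\ii\,\del_\tau,\qquad [X,Y]_+=4\pi\ii\,(H+\tfrac12),
\]
where
\[
H=H_i=\xi_i\frac\del{\del\xi_i}+2\sum_jt_{ij}\del_{ij}+r-\frac12 .
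\]
By \eqref{eq:osp}, $[H,X]_-=-X$ and $[H,Y]_-=Y$. The operators $X^2$, $Y^2$, $H+\frac12$ span a copy of $\mathfrak{sl}_2$ which commutes with $X_j,Y_j$ for all $j\ne i$. Let
\[
K=\frac1{2\pi\ii}[X,Y]_--1
\]
be the ghost Casimir \cite{lesniewski}, \cite[\S2.2]{kap}. It commutes with $H$, and the above relations give
\begin{equation}\label{eq:K}
KX=-XK,\qquad KY=-YK,\qquad YX=2\pi\ii\, H-\pi\ii\, K .
\end{equation}

\paragraph{Fourier modes.}
If $e^X\Phi=\Phi$, then $t\mapsto e^{tX}\Phi$ is smooth and $1$-periodic. Put $\Phi_m=\int_0^1e^{2\pi\ii mt}e^{tX}\Phi\,dt$. Then
\[
X\Phi_m=-2\pi\ii\, m\Phi_m,\qquad \del_\tau\Phi_m=\pi\ii\, m^2\Phi_m,\qquad\Phi=\sum_{m\in\ZZ}\Phi_m,
\]
and $\sum\|\Phi_m\|_{U'}<\infty$ for $U'\Subset U$. The operators
\[
\Pi_0=\int_{-1/2}^{1/2}\cosh(tX)\,dt,\qquad \Pi_m=2\int_{-1/2}^{1/2}\cos(2\pi mt)\cosh(tX)\,dt\quad(m\ge1)
\]
are series in $X^2$. They satisfy $\Pi_0\Phi=\Phi_0$ and $\Pi_m\Phi=\Phi_m+\Phi_{-m}$.

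The analytic part of the theorem is the following statement, proved in \S\ref{subsec:high}.

\begin{prop}\label{prop:high}
If $e^X\Phi=e^Y\Phi=\Phi$ on a connected open $U\subset\Sym_n$, then $K\Phi_m=0$ for all but finitely many $m$.
\end{prop}

\begin{prop}\label{prop:zero}
Under the same assumptions,
\[
H(2H+1)\Pi_0\Phi=0,\qquad \Pi_m\Phi=2\cosh(mY)(2H+1)\Pi_0\Phi\quad(m\ge1).
\]
\end{prop}

\pf We first show that $XK\Phi=YK\Phi=0$. By Proposition \ref{prop:high}, $K\Phi$ is annihilated by a nonzero polynomial in $e=X^2$. The element $S_i$ keeps the points with $\tau\ne0$ in the open cell, exchanges $X^2$ with $Y^2$ and preserves $K$. Applying the same proposition to $S_i\Phi$, we see that $K\Phi$ is also annihilated by a nonzero polynomial in $f=Y^2$. This holds on an open subset of $U$, hence on $U$.

Since $\operatorname{ad}e$ and $\operatorname{ad}f$ are locally nilpotent on the enveloping algebra, $e$ and $f$ act locally finitely on the $\mathfrak{sl}_2$-module $M$ generated by $K\Phi$. So does
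\[
\exp(e)f\exp(-e)=f+[e,f]_-+\tfrac12[e,[e,f]_-]_- .
\]
These three elements form a basis of $\mathfrak{sl}_2$. By the Poincar\'e--Birkhoff--Witt theorem, $M$ is finite-dimensional, so $e$ and $f$ are nilpotent on it. On the other hand, $e^XK\Phi=Ke^{-X}\Phi=K\Phi$. As $e^z-1$ has a simple zero at $0$, it follows that $XK\Phi=0$. In the same way $YK\Phi=0$.

Put $\Phi'=-K\Phi$ and $\Phi''=\Phi-\Phi'$. Since $X\Phi'=Y\Phi'=0$, we have $K\Phi'=-\Phi'$ and $H\Phi'=-\frac12\Phi'$. So $\Phi''$ is fixed by $e^X,e^Y$ and lies in $\ker K$. This kernel is closed and stable under $X,Y$, and $[X,Y]_-=2\pi\ii$ on it. Hence $e^{tX}e^Y=e^{2\pi\ii t}e^Ye^{tX}$ on $\ker K$. This gives $\Phi''_m=e^Y\Phi''_{m+1}$, that is,
\[
\Phi''_m=e^{-mY}\Phi''_0 .
\]
Also $H\Phi_0''=0$ by the last relation in \eqref{eq:K}. Finally, $\Pi_0\Phi=\Phi'+\Phi''_0$, so $(2H+1)\Pi_0\Phi=\Phi_0''$, while $\Phi_m=\Phi''_m$ for $m\neq 0$. Both formulas follow. \qed

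\paragraph{Proof of Theorem \ref{thm:off}.}
Write $\Pi^{(i)}_m$ for the operators attached to the index $i$, and $\Pi_m=\prod_i\Pi^{(i)}_{m_i}$ for $m\in\ZZ_{\ge0}^n$. All operators in Proposition \ref{prop:zero} are built from the $i$th copy of $\mathfrak{sl}_2$, so they commute with $X_j,Y_j$ for $j\ne i$. The Fourier expansion of the smooth periodic function $\prod_i\cosh(t_iX_i)\Phi$ gives $\Phi=\sum_m\Pi_m\Phi$.

The section $c=\Pi_0\Phi$ is annihilated by every $D_i$. So it is annihilated by the $\del_{ij}$ and the $\del/\del\xi_i$, and $c\in\CC$. Thus $H_ic=(r-\frac12)c$, and Proposition \ref{prop:zero} gives
\[
r(2r-1)\,c=0,\qquad \Pi_m\Phi=\Bigl(\prod_{i:\,m_i>0}4r\cosh(m_iY_i)\Bigr)c .
\]
As $\Phi\ne0$, we have $c\ne0$ and $r\in\{0,\frac12\}$. If $r=0$, then $\Phi=c$.

Let $r=1/2$. Since $1=\theta_0$, formula \eqref{eq:gauss} shows that $\Pi_m\Phi=c\sum\theta_k$, the sum over $k\in\ZZ^n$ with $|k_i|=m_i$ for all $i$. Therefore
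\[
c\,\theta_k=\int_{[0,1]^n}e^{2\pi\ii\, k\cdot t}\,e^{t_1X_1}\cdots e^{t_nX_n}\Phi\;dt .
\]
At each $T\in U$ the right side is bounded in $k$. So $\Im T\ge0$ on $U$. As $U$ is open, $U\subset\Hen_n$, and $\Phi=c\,\theta$. \qed

\begin{rems}
(a) No equation in \eqref{star} can be omitted. The sum of the $\theta_m$ with $m_i=0$ satisfies all of them except $e^{Y_i}\Phi=\Phi$. Its transform by $S_i$ satisfies all except $e^{X_i}\Phi=\Phi$.

(b) The theorem depends on the characteristic being trivial. For $n=1$ and $r=3/2$, the cube of the Dedekind function, regarded as independent of $\xi$, satisfies $e^X\Phi=e^Y\Phi=-\Phi$.
\end{rems}

\subsection{The high modes: proof of Proposition \ref{prop:high}}\label{subsec:high}

We write the second equation as $\sinh(Y/2)\Phi=0$. We will see that, for large $|m|$, the operator $\sinh(Y/2)$ spreads the mode $\Phi_m$ over the interval $[m-\frac12,m+\frac12]$. These intervals have disjoint interiors, so the continuous part can cancel only against that of $\Phi_{-m}$.

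\paragraph{Dilations.}
By analytic continuation we may shrink $U$ to a polydisc $\Delta\times W$, where $\Delta$ is a disc in the $\tau$-plane. Choose concentric polydiscs $U_3\Subset U_2\Subset U_1\Subset U$. For real $\lambda$ close to $1$, the operator $H$ integrates to
\[
(\lambda^H\Psi)(T,\xi)=\lambda^{r-1/2}\,\Psi(aTa,\xi a),\qquad a=\operatorname{diag}(1,\dots,\lambda,\dots,1),
\]
with $\lambda$ in the $i$th place. This operator commutes with $K$, and $X\lambda^H=\lambda\cdot\lambda^HX$. If $m_0$ is large, then for $|m|\ge m_0$ and real $x$ with $|x-m|\le\frac12$ the sections
\[
\Psi^j_x=\Psi^j_{m,x}=(x/m)^HK^j\Phi_m,\qquad j\ge0,
\]
are defined on $U_2$. Lemma \ref{lem:est} and the inequality $\sqrt{(2j)!}\le2^jj!$ give
\begin{equation}\label{eq:Psi-bound}
\|\Psi^j_x\|_{U_2}\le C^{j+1}j!\,\|\Phi_m\|_{U_1},
\end{equation}
with $C$ independent of $j,m,x$. We have $X\Psi_x^0=-2\pi\ii\, x\Psi^0_x$ and $x\,\del_x\Psi^0_x=H\Psi_x^0$. So \eqref{eq:K} implies
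\begin{equation}\label{eq:YPsi}
Y\Psi^j_x=(-1)^j\Bigl(-\del_x\Psi^j_x+\frac1{2x}\Psi_x^{j+1}\Bigr),\qquad \del_\tau\Psi^j_x=\pi\ii\, x^2\Psi^j_x .
\end{equation}

\paragraph{A sum over zigzag paths.}
We exponentiate \eqref{eq:YPsi} by the expansion known for the Dirac equation as Feynman's checkerboard \cite{FH}.

\begin{lem}\label{lem:zigzag}
If $m_0$ is large and $|m|\ge m_0$, then on $U_3$
\[
2\sinh(Y/2)\Phi_m=\Psi^0_{m,m-1/2}-\Psi^0_{m,m+1/2}+\int_{-1/2}^{1/2}G_m(y)\,dy .
\]
Here $G_m(y)$ is continuous in $y\in[-\frac12,\frac12]$, satisfies $\del_\tau G_m(y)=\pi\ii(m+y)^2G_m(y)$, and $\|G_m(y)\|_{U_3}\le C\|\Phi_m\|_{U_1}$ uniformly in $m,y$. At the endpoints $y=\pm\frac12$,
\begin{equation}\label{eq:end}
G_m(y)=\frac{(1+y/m)^H}{8m(m+y)}\Bigl(2(2m+y)K\Phi_m+yK^2\Phi_m\Bigr).
\end{equation}
\end{lem}

\pf Let $\eps=\pm1$ and $x(s)=x-\eps(-1)^js$. Differentiating $e^{\eps(t-s)Y}\Psi^j_{x(s)}$ in $s$ and using \eqref{eq:YPsi}, we get
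\[
e^{\eps tY}\Psi^j_x=\Psi^j_{x(t)}+\int_0^t\frac{\eps(-1)^j}{2x(s)}\,e^{\eps(t-s)Y}\Psi^{j+1}_{x(s)}\,ds .
\]
Iterating this from $j=0$, $x=m$, $t=\frac12$ gives
\begin{equation}\label{eq:dyson}
e^{\eps Y/2}\Phi_m=\sum_{j\ge0}\eps^j(-1)^{j(j-1)/2}\int_{0<s_1<\dots<s_j<\frac12}\frac{\Psi^j_{x(1/2)}\;ds_1\cdots ds_j}{2x(s_1)\cdots2x(s_j)} .
\end{equation}
Now $x(s)$ denotes the path which starts at $m$ with velocity $-\eps$ and reverses its velocity at each of the times $s_1,\dots,s_j$. By \eqref{eq:Psi-bound}, the remainder after $j$ steps has norm at most $C^{j+1}(2|m|-1)^{-j}\|\Phi_m\|_{U_1}$ on $U_3$. It tends to $0$ if $m_0$ is large.

The term $j=0$ is $\Psi^0_{m-\eps/2}$. For $j\ge1$, write $x(\frac12)=m+y$. The total times spent with velocities $-\eps$ and $\eps$ are
\[
a=\tfrac14-\tfrac{\eps y}2,\qquad b=\tfrac14+\tfrac{\eps y}2 .
\]
They are divided into $\alpha+1$ and $\beta+1$ segments, where $\alpha=\lfloor j/2\rfloor$ and $\beta=j-1-\alpha$. So the paths with given $y$ form a product of two simplices, of volume $a^\alpha b^\beta/(\alpha!\,\beta!)\le 1/(j-1)!$. Integrating over them, we write the $j$th term of \eqref{eq:dyson} as $\int g_j^\eps(y)\Psi^j_{m+y}\,dy$. The function $g_j^\eps$ is continuous on $[-\frac12,\frac12]$, and
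\[
|g_j^\eps(y)|\le\frac12\,(2|m|-1)^{-j}\,\frac{a^\alpha b^\beta}{\alpha!\,\beta!}.
\]
Put $G_m(y)=\sum_{j\geq 1}(g_j^+(y)-g_j^-(y))\Psi^j_{m+y}$. By \eqref{eq:Psi-bound}, this series converges uniformly for large $m_0$, which gives all assertions except \eqref{eq:end}.

At an endpoint either $a=0$ or $b=0$. So $g^\eps_j=0$ there for $j\ge3$. Next, $g_1^\eps=\eps/(4(m-\eps a))$. Finally, $g_2^\eps=0$ when $a=0$, while for $b=0$, that is, for $y=-\eps/2$,
\[
g_2^\eps=-\frac12\int_0^{1/2}\frac{ds}{4(m-\eps s)^2}=-\frac1{16m(m+y)} .
\]
Thus at $y=\pm\frac12$ we have
\[
g_1^+-g_1^-=\frac14\Bigl(\frac1m+\frac1{m+y}\Bigr),\qquad g_2^+-g_2^-=\frac y{8m(m+y)},
\]
which is \eqref{eq:end}. \qed

\paragraph{The low modes.}
Each $\Phi_m$ is $e^{\pi\ii m^2\tau}$ times a function independent of $\tau$. So it extends to $\CC\times W$.

\begin{lem}\label{lem:type}
For each $m$, the section $\sinh(Y/2)\Phi_m$ has exponential type in $\tau$, uniformly on compact subsets of $W$.
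\end{lem}

\pf The translation $\tau\mapsto\tau+\sigma$ changes $Y$ into $Y+\sigma X$. So the first order operator $Y^2$ has the form $4\pi\ii\,\tau^2\del_\tau+\tau P_1+P_0$, where $P_0,P_1$ are first order operators with coefficients independent of $\tau$. Let $W''\Subset W'\Subset W$ and $R\ge1$. Apply Cauchy's inequality $l$ times, with steps $R/l$ in $\tau$ and $\mathrm{const}/l$ in the other variables. We get
\[
\|Y^{2l+1}\Phi_m\|_{\{|\tau|<R\}\times W''}\le(CRl)^l\,\|Y\Phi_m\|_{\{|\tau|<2R\}\times W'}\le(CRl)^le^{CR}.
\]
Since $l^l/(2l+1)!\le e^l/l!$, the series for $\sinh(Y/2)\Phi_m$ is bounded by $e^{CR}$. \qed

\paragraph{End of the proof.}
The series $\sum\Phi_m$ converges normally on the connected set $\{\Im\tau>\inf_\Delta\Im\}\times W$. By analytic continuation, $\sum_m\sinh(Y/2)\Phi_m=0$ there. The identity of Lemma \ref{lem:zigzag} also continues analytically in $\tau$.

Fix $T\in U_3$, and denote by $T+\sigma$ the result of adding $\sigma\in\RR$ to $\tau$. Lemma \ref{lem:zigzag} gives
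\[
-\sum_{|m|<m_0}\bigl(2\sinh(Y/2)\Phi_m\bigr)(T+\sigma)=\int_0^\infty e^{\pi\ii x^2\sigma}\,d\mu_T(x).
\]
Here $\mu_T$ is a $\Lambda[\xi]$-valued measure. It consists of atoms at points of $\frac12+\ZZ$ and of the density $(G_m(y)+G_{-m}(-y))(T)$ at $x=m+y$, for $m\ge m_0$. It is finite because $\sum\|\Phi_m\|_{U_1}<\infty$.

By Lemma \ref{lem:type}, the left side is entire of exponential type in $\sigma$, uniformly in $T$. By the Paley--Wiener theorem, applied in the variable $x^2$, the supports of the $\mu_T$ lie in one bounded set. Hence, for all large $m$, we have $G_m(y)+G_{-m}(-y)=0$ on $U_3$ for $|y|<\frac12$, and by continuity for $y=\pm\frac12$. With $\Xi=\Phi_m-\Phi_{-m}$, formula \eqref{eq:end} gives
\[
(4m+1)K\Xi+\tfrac12K^2\Xi=0,\qquad(4m-1)K\Xi-\tfrac12K^2\Xi=0 .
\]
Adding these, we get $K\Phi_m=K\Phi_{-m}$. But $X$ acts on the two sides by $2\pi\ii m$ and $-2\pi\ii m$. So both vanish. This proves Proposition \ref{prop:high} and Theorem \ref{thm:off}. \qed

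\section{The Koszul complex on the open cell}\label{sec:cell}

\subsection{Statement and reduction to difference equations}

\paragraph{The two complexes.}
From now on $r=1/2$. By \eqref{eq:weyl}, the operators $e^{X_i},e^{Y_i}$ define an action of $\ZZ^{2n}$ on $\Hc$. Let $\Cc^\bullet=\Hc\otimes\Lambda^\bullet(\CC^{2n})$ be the Koszul complex of
\[
A_i=e^{X_i}-1,\qquad B_i=e^{Y_i}-1 .
\]
It is the complex of $\ZZ^{2n}$-equivariant cubical cochains of $\RR^{2n}$ with values in $\Hc$. The parity operator $\xi\mapsto-\xi$ conjugates $e^{X_v}$ into $e^{-X_v}$. Combined with the map $-1$ of $\RR^{2n}$, it gives an involution of $\Cc^\bullet$. We write $\Cc^\bullet=\Cc^\bullet_+\oplus\Cc^\bullet_-$ for the decomposition into eigencomplexes.

Put $Q_T(x)=x^t\Im(T)x$ and
\[
Z=\{(T,x)\in\Sym_n\times\RR^n: Q_T(x)\le0\},\qquad\Mc^\circ=R\varpi_!\,\CC_Z,
\]
where $\varpi$ denotes projection to $\Sym_n$. The map $x\mapsto-x$ gives a decomposition $\Mc^\circ=\Mc^\circ_+\oplus\Mc^\circ_-$.

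\begin{thm}\label{thm:cell}
In the derived category of sheaves on $\Sym_n$ we have $\Cc^\bullet_\pm\simeq\Mc^\circ_\pm$.
\end{thm}

\paragraph{Germs of harmonic superforms.}
Let $\mathcal E$ be the space of entire functions $u$ on $\CC^n$ such that $|u(z)|\le Ce^{C|z|^2}$ for some $C$.

\begin{lem}\label{lem:stalk}
For any $T_0\in\Sym_n$, the map
\[
\Phi\mapsto u(z)=\bigl(e^{-\sum z_iX_i}\Phi\bigr)(T_0,0)
\]
is an isomorphism $\Hc_{T_0}\to\mathcal E$. It takes $X_i$ to $-\del/\del z_i$.
\end{lem}

\pf By Lemma \ref{lem:est}, $u\in\mathcal E$. The last assertion holds because the $X_i$ commute on $\Hc$. If $u=0$, then every word in the $D_i$, applied to $\Phi$, vanishes at $(T_0,0)$. Every partial derivative in $(T,\xi)$ is a $\Lambda[\xi]$-linear combination of such words. So $\Phi=0$.

Given $u\in\mathcal E$, expand $\theta_x(T-T_0,\xi)$ in powers of $x$ and replace $x^\alpha$ by $(2\pi\ii)^{-|\alpha|}\del^\alpha u(0)$. Since $|\del^\alpha u(0)|\le C^{|\alpha|+1}\sqrt{|\alpha|!}$, the resulting series $\Phi_u$ converges near $T_0$. By \eqref{eq:gauss}, $X_i\Phi_u=\Phi_{-\del u/\del z_i}$. So $\Phi_u$ is harmonic and is mapped to $u$. \qed

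\paragraph{Elimination of the $A_i$.}
Let $\Fc\subset\Hc$ be the common kernel of $A_1,\dots,A_n$.

\begin{prop}\label{prop:elim}
(a) The Koszul complex of $B_1,\dots,B_n$ on $\Fc$ is a quasi-isomorphic subcomplex of $\Cc^\bullet$.

(b) For connected open $U\subset\Sym_n$, the space $\Fc(U)$ consists of the series $\sum_{m\in\ZZ^n}c_m\theta_m$ such that $c_me^{-\pi Q_T(m)}$ is bounded in $m$ for each $T\in U$. The operator $B_i$ acts by $(\nabla_ic)_m=c_{m+e_i}-c_m$.
\end{prop}

\pf (a) It suffices to show that, on stalks, $A_i$ is surjective on the common kernel of $A_1,\dots,A_{i-1}$. By Lemma \ref{lem:stalk}, we must solve $v(z+e_i)-v(z)=u(z)$ in $\mathcal E$, preserving periodicity in the other variables.

Suppose $|u(z)|\le Ce^{a|z|^2}$ with $a>0$. Take $b>4a$ and put $\chi(z)=\sqrt{b/\pi}\int_{-\infty}^{z_i}e^{-bw^2}dw$. Integration along horizontal rays shows that, for $k\ge0$,
\[
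|\chi(z-ke_i)|+|1-\chi(z+ke_i)|\le Ce^{b|z|^2-bk^2/2}.
\]
Also $|u(z\pm ke_i)|\le Ce^{2a|z|^2+2ak^2}$. So the series
\[
v(z)=\sum_{k\ge1}(\chi u)(z-ke_i)-\sum_{k\ge0}\bigl((1-\chi)u\bigr)(z+ke_i)
\]
defines an element of $\mathcal E$, and it has the required properties.

(b) Let $\Phi\in\Fc(U)$. The Fourier coefficients of $t\mapsto e^{\sum t_iX_i}\Phi$ are joint eigenvectors of the $X_i$. By Lemma \ref{lem:stalk} they have the form $c_m\theta_m$, and they are bounded at each $T$. Conversely, the bound at $T-\ii\eps 1_n$ gives normal convergence near $T$. The formula for $B_i$ follows from \eqref{eq:gauss}. \qed

\subsection{Analysis at the sphere at infinity}

\paragraph{A resolution with growth conditions.}
On $\RR$ we have the exact sequence
\[
0\to\CC_\RR\to\prod_{m\in\ZZ}\CC_{[m-\frac12,m+\frac12]}\to\prod_{m\in\ZZ}\CC_{\{m+\frac12\}}\to0,
\]
with differential $(c_m)\mapsto(c_{m+1}-c_m)$. Take the $n$th external tensor power and pull it back to $\Sym_n\times\RR^n$. We get a resolution $\Kc^\bullet$ of the constant sheaf. The term $\Kc^k$ is a locally finite product of constant sheaves on the sets $\Sym_n\times(\text{closed cube})$. The cubes are indexed by pairs $(m,I)$, with $m\in\ZZ^n$ and $I\subset\{1,\dots,n\}$, $|I|=k$. The differential is the Koszul differential of the $\nabla_i$.

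Let $\ol{\RR^n}=\RR^n\sqcup S^{n-1}$ be the radial compactification, and let $\iota$ be the embedding of $\Sym_n\times\RR^n$ into $\Sym_n\times\ol{\RR^n}$. A germ of $\iota_*\Kc^k$ at $(T,u)$, $u\in S^{n-1}$, is the germ of a family of numbers $(c_{m,I})$, defined for $m$ near $u$. Let $\Ac^k\subset\iota_*\Kc^k$ consist of the sections whose germs at all such points satisfy
\begin{equation}\label{eq:growth}
\limsup_{m\to u}\frac{\log|c_{m,I}|}{|m|^2}<\pi Q_T(u)\qquad\text{for all }I.
\end{equation}
This condition is open in $(T,u)$, so it describes the stalk of $\Ac^k$ exactly. It is preserved by the $\nabla_i$. Consider the open set
\[
\Omega=(\Sym_n\times\RR^n)\ \cup\ \{(T,u): u\in S^{n-1},\ Q_T(u)>0\}.
\]

\begin{lem}\label{lem:poincare}
The complex $\Ac^\bullet$ is a resolution of $\CC_\Omega$.
\end{lem}

\pf We only need to consider a point $(T,u)$ at infinity. After permuting and reflecting the coordinates we may assume $u_n>0$. The sets
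\[
N_\delta=\bigl\{m:\ m_n>1/\delta,\ \ |m_i/m_n-u_i/u_n|<\delta\ \text{ for } i<n\bigr\}
\]
are cofinal among the traces on $\ZZ^n$ of neighborhoods of $u$. Condition \eqref{eq:growth} says that $|c_m|\le Ce^{bm_n^2}$ on some $N_\delta$, for some $b<a:=\pi Q_T(u)/u_n^2$.

A slice of $N_\delta$ with fixed $m_n$ is a box of size $O(m_n)$. For $i<n$, summation in $m_i$ starting from a face of this box gives a right inverse to $\nabla_i$. It preserves independence of $m_1,\dots,m_{i-1}$. It multiplies the bound by $O(m_n)$, which is absorbed by a small increase of $b$. So the stalk of $\Ac^\bullet$ is quasi-isomorphic to the two-term complex given by $\nabla_n$ on germs at $+\infty$ of sequences $(c_k)$ with $c_k=O(e^{bk^2})$ for some $b<a$.

If $a>0$, we may take $b>0$. Then summation from a finite point gives a right inverse to $\nabla_n$, and the kernel consists of the constants. If $a\le0$, then $b<0$. In this case $c\mapsto(-\sum_{l\ge k}c_l)_k$ is a right inverse, and the kernel is zero. \qed

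\paragraph{Proof of Theorem \ref{thm:cell}.}
Let $\ol\varpi:\Sym_n\times\ol{\RR^n}\to\Sym_n$ be the projection. By compactness of the sphere and Proposition \ref{prop:elim}(b), $\ol\varpi_*\Ac^\bullet$ is the Koszul complex of the $B_i$ on $\Fc$.

Each $\Ac^k$ is acyclic for $\ol\varpi_*$. By proper base change, this can be checked on a fiber $\ol{\RR^n}$. On $\RR^n$ the sheaf is a locally finite sum of constant sheaves on compact cubes, so it has no higher cohomology with compact supports. On $S^{n-1}$ it is a module over continuous functions, with $f$ acting by $c_{m,I}\mapsto f(m/|m|)c_{m,I}$, so it is soft. The long exact sequence for $\ol{\RR^n}=\RR^n\sqcup S^{n-1}$ gives the acyclicity. By Proposition \ref{prop:elim}(a) and Lemma \ref{lem:poincare},
\[
\Cc^\bullet\simeq\ol\varpi_*\Ac^\bullet\simeq R\ol\varpi_*\CC_\Omega .
\]
The set $Z$ is closed in $\Omega$. The fiber of $\Omega\setminus Z$ over $T$ is
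\[
\{u\in S^{n-1}:Q_T(u)>0\}\times(0,\infty],
\]
whose compactly supported cohomology vanishes. So restriction gives an isomorphism $R\ol\varpi_*\CC_\Omega\simeq R\varpi_!\CC_Z$.

Finally, parity takes $\theta_m$ to $\theta_{-m}$. So the involution of $\Cc^\bullet$ restricts to the involution of $\ol\varpi_*\Ac^\bullet$ induced by $x\mapsto-x$, taken with the sign $(-1)^k$ on $\Ac^k$. All the maps above commute with these involutions. \qed

\subsection{Local structure of the complex}

\paragraph{Cohomology sheaves.}

\begin{prop}\label{prop:coh}
The sheaf $\ul H^j(\Mc^\circ)$ is a local system of rank $1$ on $\LG_j\cap\Sym_n$, extended by zero. The involution acts on it by $(-1)^j$.
\end{prop}

\pf Let $T_0\in\LG_j$, and let $P\subset\RR^n$ be a maximal $Q_{T_0}$-positive subspace, so $\dim P=n-j$. For $T$ near $T_0$ the form $Q_T$ is still positive on $P$. So the map $(T,x)\mapsto(T,x\bmod P)$ is proper on $Z$ over a neighborhood of $T_0$. Pullback of $H^j_c(\RR^n/P)=\CC$ defines a morphism $\CC[-j]\to\Mc^\circ$ on this neighborhood.

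If $T$ also lies in $\LG_j$, then $P$ is maximal for $Q_T$. So each fiber of $\{Q_T\le0\}\to\RR^n/P$ is nonempty, and it is compact and convex. Hence our morphism is an isomorphism on the stalk at $T$. The map $-1$ acts on $H^j_c(\RR^j)$ by $(-1)^j$. \qed

\paragraph{Microsupport and endomorphisms.}
In the real cotangent bundle of $\Sym_n$ consider
\[
\Lambda=\{(T,-d_TQ_T(x)):\ x\in\RR^n\setminus0,\ \Im(T)x=0\}.
\]
The covector determines $x$ up to sign. So $\Lambda$ is a vector bundle over $(\RR^n\setminus0)/\pm1$. It is a connected conic Lagrangian submanifold, closed in the complement of the zero section.

\begin{prop}\label{prop:end}
Let $F$ be $\Mc^\circ_+$ or $\Mc^\circ_-$.

(a) Outside the zero section, the microsupport of $F$ equals $\Lambda$, and $F$ is simple along $\Lambda$.

(b) The complex $R\ul\Hom(F,F)$ has no cohomology in negative degrees. Its $\ul H^0$ is the constant sheaf on the support of $F$, generated by the identity.
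\end{prop}

\pf (a) The set $Z_\infty=\{(T,u)\in\Sym_n\times S^{n-1}:Q_T(u)\le0\}$ is a manifold with boundary, since $d_TQ_T(u)\ne0$. The fibers of $Z\cup Z_\infty$ are compact and contractible. This gives a distinguished triangle
\begin{equation}\label{eq:tri}
\Mc^\circ\to\CC_{\Sym_n}\to R\ol\varpi_*\CC_{Z_\infty}\xrightarrow{+1}.
\end{equation}
The point $u$ is a critical point of $Q_T|_{S^{n-1}}$ with value $0$ exactly when $\Im(T)u=0$. So the estimate for proper direct images \cite[Prop.~5.4.4]{KS} shows that the nonzero covectors of the microsupport lie in $\Lambda$.

Near a point where $\Im T$ has corank $1$, let $\lambda$ be its eigenvalue close to $0$. By Proposition \ref{prop:coh}, $F$ is there a shift of $\CC_{\{\lambda>0\}}$ or of $\CC_{\{\lambda\le0\}}$. So $F$ is simple at the corresponding points of $\Lambda$. Simplicity propagates along a connected smooth Lagrangian \cite[\S7.5]{KS}, which proves (a).

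(b) This is clear where $\Im T$ is non-degenerate. Suppose $\Im T$ has corank $\nu\ge1$ and $q$ negative eigenvalues. Write $D'F=R\ul\Hom(F,\CC)$, and let $\dot p$ be the projection of the cotangent bundle with the zero section removed. We use Sato's triangle \cite[\S\S4.3--4.4]{KS}
\[
D'F\otimes F\to R\ul\Hom(F,F)\to R\dot p_*\,\mu hom(F,F)\xrightarrow{+1}.
\]
Since $F$ is simple, $\mu hom(F,F)=\CC_\Lambda$ off the zero section, generated by the identity. So the stalk of the third term at $T$ is the cohomology of $\RR P^{\nu-1}$. It remains to show that the stalk of the first term lies in degrees $\ge1$.

By Verdier duality, $D'R\ol\varpi_*\CC_{Z_\infty}=R\ol\varpi_*\CC_{\operatorname{Int}Z_\infty}[n-1]$. Its stalk at $T$ is the homology of $\{u\in S^{n-1}:Q_T(u)<0\}$, placed in non-positive degrees. This set is homotopy equivalent to $S^{q-1}$, and is empty if $q=0$. By the dual of \eqref{eq:tri}, $(D'F)_T$ lies in degrees $\ge-q$. By Proposition \ref{prop:coh}, $F_T$ lies in degree $q+\nu$. So their tensor product lies in degrees $\ge\nu$. \qed

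\section{The whole Grassmannian and general lattices}\label{sec:global}

\subsection{Statement of the result}

\paragraph{General theta systems.}
Let $v_1,\dots,v_{2n}$ be any basis of $E$, and let $V\ne0$ be a finite-dimensional vector space. Let $M_1,\dots,M_{2n}\in\mathrm{GL}(V)$ be such that the operators $e^{X_{v_a}}\otimes M_a$ commute on $\Hc\otimes V$. By \eqref{eq:weyl}, this means that
\[
M_aM_b=e^{-2\pi\ii\,\omega(v_a,v_b)}M_bM_a .
\]
Taking determinants, we see that the numbers $\omega(v_a,v_b)$ are rational. So, after applying an element of $\Sp(E)$, we may and do assume that $\Gamma=\bigoplus\ZZ v_a$ is a lattice in $E_\RR$.

The $M_a$ make $V$ a module over the algebra $\CC_\omega[\Gamma]$ with basis $[\gamma]$, $\gamma\in\Gamma$, and product $[\gamma][\gamma']=e^{-\pi\ii\,\omega(\gamma,\gamma')}[\gamma+\gamma']$. The group $\Gamma$ acts on $\Hc\otimes V$ by $e^{X_\gamma}\otimes[\gamma]$. Let $\Cc^\bullet(\Gamma,V)$ be the Koszul complex of the operators $e^{X_{v_a}}\otimes M_a-1$. It computes the group cohomology of this action. So, up to isomorphism in the derived category, it does not depend on the basis of $\Gamma$. Put
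\[
d(\Gamma,V)=\dim V\cdot\bigl|\operatorname{Pf}\|\omega(v_a,v_b)\|\,\bigr| .
\]
Below, ``twisted'' refers to the gerbe of $\Sc_{1/2}$, and isomorphisms are in the derived category.

\begin{thm}\label{thm:global}
(a) There are twisted complexes $\Mc_+,\Mc_-$ on $\LG$, unique up to isomorphism, such that $(g^{*}\Mc_\pm)|_{\Sym_n}\simeq\Mc^\circ_\pm$ for all $g\in\Sp(E_\RR)$. Each has endomorphism algebra $\CC$.

(b) Let $\Mc=\Mc_+\oplus\Mc_-$. Then $\ul H^j(\Mc)$ is a twisted local system of rank $1$ on $\LG_j$, extended by zero.

(c) For every $(\Gamma,V)$ as above, $d=d(\Gamma,V)$ is an integer and
\[
\Cc^\bullet(\Gamma,V)\simeq\Mc^{\oplus d}\qquad\text{on all of }\LG .
\]
\end{thm}

In particular, $\Cc^\bullet(\Gamma,V)$ is $\RR$-constructible, with microsupport given in each chart by Proposition \ref{prop:end}(a). For $n\ge2$ it is not the direct sum of its shifted cohomology sheaves, since the indecomposable summand $\Mc_+$ has cohomology in degrees $0$ and $2$.

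\begin{ex}
Let $\Gamma$ be the standard lattice and $V=\CC$. Let $[p_i]$ and $[q_i]$ act by $e^{2\pi\ii a_i}$ and $e^{-2\pi\ii b_i}$, where $a,b\in\CC^n$. Then $d=1$, and $\ul H^0$ is spanned by $\sum_me^{2\pi\ii\, b\cdot m}\theta_{m+a}$. Up to constant factors, its components are the value and the gradient at $z=0$ of the theta function with characteristic $(a,b)$. For $a=b=0$, restricting (c) to $\Hen_n$ gives \cite[Th.~4.5.2]{kap}.
\end{ex}

\subsection{Proof of Theorem \ref{thm:global}}

\paragraph{Existence.}
Put $\Mc_\pm=\Cc^\bullet_\pm$. Each $S_i$ commutes with parity and permutes the operators $e^{\pm X_j},e^{\pm Y_j}$. So $S_i^*\Mc_\pm\simeq\Mc_\pm$. Part (b) now follows from Theorem \ref{thm:cell} and Proposition \ref{prop:coh}.

Let $g\in\Sp(E_\RR)$, and choose a path $g_t$ from $1$ to $g$. Pull $\Mc_\pm$ back to $[0,1]\times\LG$ by the map $(t,L)\mapsto g_tL$. As the gerbe is equivariant, its pullback comes from the second factor. By (b), the cohomology sheaves of the resulting complex are constant on each segment $[0,1]\times\{L\}$. So by proper base change this complex is the inverse image of its direct image to $\LG$. Restricting to $t=0,1$ gives
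\begin{equation}\label{eq:inv}
g^*\Mc_\pm\simeq\Mc_\pm .
\end{equation}
Together with Theorem \ref{thm:cell}, this proves the existence in (a).

\paragraph{Uniqueness.}
Let $O_j\subset\LG_j$ be the subset where $h$ is non-degenerate. The support $\Sigma_\pm$ of $\Mc_\pm$ is the union of the closures $\ol O_j$ with $(-1)^j=\pm1$.

\begin{lem}\label{lem:simply}
The space $\Sigma_\pm$ is connected, and every local system of rank $1$ on it is constant.
\end{lem}

\pf We have $O_j=\Sp(2n,\RR)/U(n-j,j)$. The subgroup is connected and its fundamental group surjects onto that of $\Sp(2n,\RR)$. So $O_j$ is simply connected.

Consider a point of $\ol O_j$ at which, in a chart, $\Im T$ has corank $\nu$. Taking the Schur complement of a non-degenerate block of $\Im T$ gives a local submersion to the real symmetric $\nu\times\nu$ matrices. The set $O_j$ is the preimage of the cone of non-degenerate matrices of one fixed signature, and this cone is connected. So the point has a basis of neighborhoods which meet $O_j$ in connected sets. It follows that every local system on $\ol O_j$ is constant.

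Each $\ol O_j$ contains the connected manifold $\LG(E_\RR)$. Scaling $\Im T$ to $0$ in a chart joins any point of $\ol O_j\cap\ol O_k$ to $\LG(E_\RR)$ inside this intersection. So these intersections are connected. Trivializations on the $\ol O_j$ which agree at one point of $\LG(E_\RR)$ therefore glue. \qed

\medskip
Let $\Mc'_\pm$ be another complex as in (a). It is locally isomorphic to $\Mc_\pm$. By Proposition \ref{prop:end}(b), $R\ul\Hom(\Mc_\pm,\Mc'_\pm)$ has no negative cohomology. Its $\ul H^0$ is a local system $\mathcal L$ of rank $1$ on $\Sigma_\pm$, whose nonzero germs are isomorphisms. By Lemma \ref{lem:simply},
\[
\Hom(\Mc_\pm,\Mc'_\pm)=H^0(\Sigma_\pm,\mathcal L)\simeq\CC,
\]
and a nonzero element is an isomorphism. This completes the proof of (a).

\paragraph{Change of lattice.}
Let $\Gamma'\subset\Gamma$ have finite index, and suppose that $V=\CC_\omega[\Gamma]\otimes_{\CC_\omega[\Gamma']}V'$. Then the sheaf of $\Gamma$-modules $\Hc\otimes V$ is induced from $\Hc\otimes V'$. By Shapiro's lemma and the definition of $d$,
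\begin{equation}\label{eq:shapiro}
\Cc^\bullet(\Gamma,V)\simeq\Cc^\bullet(\Gamma',V'),\qquad d(\Gamma,V)=d(\Gamma',V').
\end{equation}

Given $(\Gamma,V)$, choose a maximal subgroup $\Gamma'\subset\Gamma$ on which $\omega$ is integral. It has finite index because $\omega$ is rational. The algebra $\CC_\omega[\Gamma']$ is commutative, so $V$ is the sum of its generalized eigenspaces. If $\gamma\notin\Gamma'$, then $\omega(\gamma,\Gamma')\not\subset\ZZ$ by maximality. So $\Gamma/\Gamma'$ permutes these eigenspaces freely, and $V$ is induced from $\Gamma'$.

Next, the Frobenius normal form of an integral alternating form shows that $\Gamma'$ has finite index in a lattice with a symplectic basis. Applying \eqref{eq:shapiro} twice, we may assume that $\Gamma$ has a symplectic basis. By \eqref{eq:inv}, we may further assume that this basis is $\{p_i,q_i\}$. Now $d=\dim V$.

\paragraph{Removal of the multipliers.}
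The operators $[p_i],[q_i]$ on $V$ now commute. Choose logarithms $\alpha_i,\beta_i$ of them which are polynomials in these operators, and so also commute. By Lemma \ref{lem:est},
\[
G=\exp\Bigl(\frac1{2\pi\ii}\sum_i\bigl(X_i\otimes\beta_i-Y_i\otimes\alpha_i\bigr)\Bigr)
\]
is an automorphism of $\Hc\otimes V$ over $\LG$. By \eqref{eq:heis},
\[
GX_iG^{-1}=X_i+\alpha_i,\qquad GY_iG^{-1}=Y_i+\beta_i .
\]
So $G$ conjugates $e^{X_i}\otimes1$ and $e^{Y_i}\otimes1$ into $e^{X_i}\otimes[p_i]$ and $e^{Y_i}\otimes[q_i]$. It therefore identifies $\Cc^\bullet\otimes V=\Mc^{\oplus d}$ with $\Cc^\bullet(\Gamma,V)$. This proves (c). \qed

\begin{thebibliography}{99}

\bibitem{BC} S. Bochner, K. Chandrasekharan. On Riemann's functional equation. {\em Ann. of Math.} 63 (1956), 336--360.

\bibitem{EK} L. Ehrenpreis, T. Kawai. Poisson's summation formula and Hamburger's theorem. {\em Publ. RIMS} 18 (1982), 413--426.

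\bibitem{FH} R. P. Feynman, A. R. Hibbs. {\em Quantum Mechanics and Path Integrals.} McGraw-Hill, 1965.

\bibitem{guillermou} S. Guillermou. Quantization of conic Lagrangian submanifolds of cotangent bundles. arXiv:1212.5818.

\bibitem{kap} M. Kapranov. Supersymmetry, differential operators of infinite order and theta functions. arXiv:2608.12846.

\bibitem{kap-ser} M. Kapranov, V. Serganova. An explicit BGG-type resolution of the spin/oscillator module for $\osp(2m+1|2n)$. arXiv:2611.29264.

\bibitem{KKT} M. Kashiwara, T. Kawai, Y. Takei. The structure of cohomology groups associated with the theta-zerovalue. In: {\em Geometrical and Algebraical Aspects in Several Complex Variables} (Cetraro, 1989), EditEl, 1991.

\bibitem{KS} M. Kashiwara, P. Schapira. {\em Sheaves on Manifolds.} Springer, 1990.

\bibitem{kawai} T. Kawai. An example of a complex of linear differential operators of infinite order. {\em Proc. Japan Acad. Ser. A} 59 (1983), 113--115.

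\bibitem{lesniewski} A. Le\'sniewski. A remark on the Casimir elements of Lie superalgebras and quantized Lie superalgebras. {\em J. Math. Phys.} 36 (1995), 1457--1461.

\bibitem{mumford} D. Mumford. {\em Abelian Varieties.} Oxford University Press, 1970.

\bibitem{sabbah} C. Sabbah. {\em Introduction to Stokes Structures.} Lecture Notes in Math. 2060, Springer, 2013.

\bibitem{sato} M. Sato. Pseudo-differential equations and theta functions. {\em Ast\'erisque} 2--3 (1973), 286--291.

\bibitem{SKK} M. Sato, M. Kashiwara, T. Kawai. Linear differential equations of infinite order and theta functions. {\em Adv. Math.} 47 (1983), 300--325.

\bibitem{vigneras} M.-F. Vign\'eras. Facteurs gamma et \'equations fonctionnelles. In: {\em Modular Functions of One Variable VI}, Lecture Notes in Math. 627, Springer, 1977.

\bibitem{yoshida} J. Yoshida. On the geometry of differential equations associated with the theta-zerovalue. {\em Publ. RIMS} 31 (1995), 847--872.

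\end{thebibliography}

\end{document}
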